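# Diquark Binding, Quark Exchange and Rotation of Hybrid Solitons in Baryons

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The hybrid baryon of the Nambu–Jona-Lasinio (NJL) model is studied analytically in a general static chiral field. The Bethe–Salpeter kernel used so far lacks a term which is odd in the frequency. With this term restored, we prove that the diquark is bound at every coupling, and we derive a nonperturbative lower bound on the binding energy of the spectator Faddeev equation. At weak coupling the diquark binding of the earlier kernel, the corrected diquark binding and the baryon binding are in the ratio 1 : 2 : 6. The three-quark result is confirmed through second order without the ladder approximation. We also obtain the leading self-consistent deformation of the meson cloud and project the hybrid onto nucleon and Δ quantum numbers.

---

A baryon can be modeled as three correlated valence quarks or as a soliton of the meson fields. The hadronized NJL model [1] contains both mechanisms. Zückert [2] and Zückert, Alkofer, Weigel and Reinhardt [3,4] combined them by solving the diquark and Faddeev equations in a soliton background. For rescaled hedgehog profiles they found numerically that each kind of correlation lowers the energy, with little change of shape. Their diquark propagator was replaced by its pole, and the projection onto spin and isospin was left open in [2]. Both pictures have since been developed much further [5,6], but to our knowledge [4] remains the most complete treatment of the hybrid. Here we go through the four steps of its construction, correcting the second, replacing the third by a variational bound, and carrying out the fourth.

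The first step fixes the background. Let $U(\mathbf x)$ be a smooth chiral field, not necessarily a hedgehog, in a large spherical cavity with MIT boundary conditions. The Hamiltonian $h=\boldsymbol\alpha\cdot\mathbf p+m\beta U^{\gamma_5}$ has eigenvalues $\epsilon_\nu$ and eigenfunctions $\varphi_\nu$. We assume a nondegenerate valence level $\nu=0$, denoted by $\epsilon,\varphi$, which is the only level that may cross zero. The levels below it form the sea and have $n_\nu=1$, while all others have $n_\nu=0$. The highest sea level lies at $\epsilon-\delta$. The soliton energy is $E_{sol}=E_{sea}+3\epsilon$, where $E_{sea}$ refers to an empty valence level and, as in [2–4], contains no diquark fluctuations.

Complex conjugation followed by $\Sigma_2\tau_2$ commutes with $h$ and has square one. In a basis of spinors invariant under this map, $h$ and the $\varphi_\nu$ are real and the isospin matrices are imaginary (cf. the transformation $V$ of [3]). Since $C\gamma_5\tau_2\propto\Sigma_2\tau_2$, the scalar diquark interaction becomes

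$$
H_{int}=-G\sum_{c<c'}\int d^3x\,(q_c^Tq_{c'})^\dagger(q_c^Tq_{c'}),\qquad G>0, \tag{1}
$$

with color labels $c,c'$. We write $(\cdot,\cdot)$ for the $L^2$ product and define

$$
\rho_{\mu\nu}=\varphi_\mu^T\varphi_\nu,\qquad P_{\mu\nu}=|\rho_{\mu\nu}\rangle\langle\rho_{\mu\nu}|,\qquad R=\sum_{\kappa\ne0}\frac{|\varphi_\kappa\rangle\langle\varphi_\kappa|}{\epsilon_\kappa-\epsilon},
$$

together with $\rho=\rho_{00}$ and $P=P_{00}$. Sums over loop and spectator levels are stopped at an arbitrarily high level. The bounds below hold for every such truncation.

In the second step we determine the diquark propagator. The frequency integral over two quark propagators gives, for imaginary $\omega$,

$$
\int\frac{dk}{2\pi}\frac1{(\epsilon_\mu-ik)(\epsilon_\nu-\omega+ik)}=\frac{1-n_\mu-n_\nu}{\epsilon_\mu+\epsilon_\nu-\omega}.
$$

For $\epsilon\le0$ the contour is shifted so that the valence level stays empty. Continuing to real $\omega$, we have

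$$
D^{-1}(\omega)=\frac1G-\sum_{\mu\nu}\left[\frac{1-n_\mu-n_\nu}{\epsilon_\mu+\epsilon_\nu-\omega}-r_{\mu\nu}(\omega)\right]P_{\mu\nu}. \tag{2}
$$

As is customary [5], the proper-time cutoff is applied only to the real part of the Euclidean action. It subtracts the even, entire function

$$
r_{\mu\nu}=\int_0^{1/\Lambda^2}\!\frac{ds}{4\sqrt{\pi s}}\left[e^{-s\epsilon_\mu^2}+e^{-s\epsilon_\nu^2}+s\big(\omega^2-(\epsilon_\mu-\epsilon_\nu)^2\big)\int_0^1\!dx\,e^{-sQ}\right], \tag{3}
$$

where $Q=x\epsilon_\mu^2+(1-x)\epsilon_\nu^2-x(1-x)\omega^2$.

To compare with earlier work, let $\epsilon>0$, $u=|\epsilon_\mu|$ and $u'=|\epsilon_\nu|$. One has

$$
\int_0^1dx\,Q^{-3/2}=\frac{2(u+u')}{uu'[(u+u')^2-\omega^2]}.
$$

Hence the integral (3), extended to $s=\infty$, equals $(u+u')/[(u+u')^2-\omega^2]$ for levels of equal sign and vanishes otherwise. This is the even part of the first term in the bracket of (2). The even part of the whole bracket is therefore the integral (3) taken from $1/\Lambda^2$ to $\infty$. Up to normalization and symmetrization in $\mu,\nu$, this is eq. (3.20) of [4]. The published kernel is thus

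$$
D_e^{-1}(\omega)=\tfrac12\left[D^{-1}(\omega)+D^{-1}(-\omega)\right]. \tag{4}
$$

In [3] the evenness is attributed to color degeneracy. That degeneracy, however, only makes the loop symmetric in $\mu$ and $\nu$. Reversing $\omega$ interchanges pairs of particles and pairs of holes, which a soliton distinguishes. The odd part is analogous to the Wess–Zumino term that separates kaons from antikaons in a soliton [7]. It vanishes in the vacuum, so restoring it changes neither $G$ nor the free diquark mass.

We now separate the valence pole,

$$
D^{-1}(\omega)=A(\omega)-\frac{P}{2\epsilon-\omega}, \tag{5}
$$

and consider binding energies $b=2\epsilon-\omega$ in the window $0<b\le b_0=3\delta/4$. The operator $A$ is regular on the closure of this window. Let $B$ be the largest $b$ at which $D^{-1}$ fails to be strictly positive. Since $D^{-1}-1/G$ is compact and continuous in $b$, there is a zero mode at $b=B$ whenever $B<b_0$. Then $\omega_{diq}=2\epsilon-B$ is the lowest Bethe–Salpeter energy in the window. The value $B=b_0$ signals that the binding has reached the edge of the window.

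By a trial vertex we mean a smooth real function $\Delta(\mathbf x)$ with $(\rho,\Delta)=1$. We put

$$
g(\omega)=(\Delta,A(\omega)\Delta),\qquad N=\int d^3x\,\rho\,|\nabla\Delta|^2 .
$$

The expectation value of (5) is $g-1/b$, and therefore

$$
b\,g(2\epsilon-b)\le1\quad\Longrightarrow\quad B\ge b. \tag{6}
$$

The premise holds for small $b$. *The diquark is therefore bound for every $G>0$ and every chiral field of the class considered.*

The odd part also changes the solution qualitatively. Let $A_e$ be the even part of $A$. Where $A$ and $A_e$ are positive, the roots of (5) and (4) obey, respectively,

$$
2\epsilon-\omega=(\rho,A^{-1}\rho),\qquad 4\epsilon^2-\omega^2=2\epsilon\,(\rho,A_e^{-1}\rho). \tag{7}
$$

The second equation loses its real roots near the origin as $\epsilon\downarrow0$, however small $G$ is. The first is regular at $\epsilon=0$. Only the complete kernel allows the hybrid to be followed to large solitons.

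In the third step the remaining quark is coupled to the pair. For a color singlet the amplitude $\Psi_{\mu\kappa\nu}$ is symmetric. Ignore the sea for a moment and set $Y_\nu=G\sum_{\mu\kappa}\rho_{\mu\kappa}\Psi_{\mu\kappa\nu}$. The Schrödinger equation for (1) reads

$$
(\epsilon_\mu+\epsilon_\kappa+\epsilon_\nu-\Omega)\Psi_{\mu\kappa\nu}=(\rho_{\mu\kappa},Y_\nu)+(\rho_{\nu\kappa},Y_\mu)+(\rho_{\mu\nu},Y_\kappa).
$$

Eliminating $\Psi$ gives the Faddeev equation $F(\Omega)Y=0$, with the Hermitian kernel

$$
F_{\nu\mu}=\delta_{\nu\mu}D^{-1}(\Omega-\epsilon_\nu)-2\sum_\kappa\frac{|\rho_{\mu\kappa}\rangle\langle\rho_{\nu\kappa}|}{\epsilon_\nu+\epsilon_\mu+\epsilon_\kappa-\Omega}. \tag{8}
$$

The relativistic ladder equation has the same form when the spectator quarks $\mu,\nu$ are placed on their particle poles, as in the spectator formalism [8]. Then $D$ is the complete propagator (2), and the exchanged quark $\kappa$ runs over all levels, including the sea. This is the equation we use. Reference [4] instead retains the relative energy and approximates $D$ by its pole. Both reductions will be tested below.

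Denominators which combine an excited spectator with sea levels can vanish. These spurious poles may be smoothed in any way that keeps $F$ Hermitian and $F-1/G$ compact. They do not occur in $F_{00}$ within our window, so the bound below is independent of this choice. We define $B_3$ as the largest $b\le b_0$ at which $F(3\epsilon-b)$ fails to be strictly positive. For $B_3<b_0$ the Faddeev energy is $\Omega=3\epsilon-B_3$. Our central result is the following.

*For every coupling, every chiral field of the class considered, every trial vertex and $0<b\le b_0$,*

$$
b\left[g(2\epsilon-b)+\frac{N}{2(\delta-b)^3}\right]\le3\quad\Longrightarrow\quad B_3\ge b. \tag{9}
$$

The baryon is thus bounded by two-body quantities alone. Compared with (6), the number 1 has become 3, and the gradient term accounts for all antiquark exchange.

To prove (9), take $Y_\nu=\delta_{\nu0}\Delta$. Put $w_\kappa=(\varphi_\kappa,\Delta\varphi)^2$ and $v_\kappa=\epsilon_\kappa-\epsilon+b$. Since $w_0=1$ and $v_0=b$,

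$$
(Y,FY)=g(2\epsilon-b)-\frac3b-2\sum_{\kappa\neq0}\frac{w_\kappa}{v_\kappa}. \tag{10}
$$

The relation $(h-\epsilon)\Delta\varphi=-i(\boldsymbol\alpha\cdot\nabla\Delta)\varphi$ gives the sum rules

$$
\sum_\kappa w_\kappa(\epsilon_\kappa-\epsilon)=0,\qquad \sum_\kappa w_\kappa(\epsilon_\kappa-\epsilon)^2=N.
$$

The first sum vanishes because it is real and equals the imaginary number $-i\int\Delta\nabla\Delta\cdot\varphi^\dagger\boldsymbol\alpha\varphi$. With $W=\sum_{\kappa\ne0}w_\kappa$ it follows that

$$
\sum_{\kappa\ne0}w_\kappa v_\kappa=bW,\qquad \sum_{\kappa\ne0}w_\kappa v_\kappa^2=N+b^2W.
$$

Let $\gamma=\delta-b$. Every $v_\kappa$ is either positive or at most $-\gamma$, and in both ranges

$$
\frac1v-\frac{3v}{4\gamma^2}+\frac{v^2}{4\gamma^3}=\frac{(v+\gamma)(v-2\gamma)^2}{4\gamma^3v}\ge0 .
$$

Summing with the weights $w_\kappa$ and using $b\le3\gamma$, we find

$$
\sum_{\kappa\ne0}\frac{w_\kappa}{v_\kappa}\ge\frac{bW(3\gamma-b)-N}{4\gamma^3}\ge-\frac{N}{4\gamma^3}.
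$$

Under the premise of (9), the expression (10) is therefore nonpositive. This completes the proof.

As a first consequence, suppose that $B<b_0$ and that the Bethe–Salpeter vertex is not orthogonal to $\rho$. We use it as the trial vertex, so that $Bg(2\epsilon-B)=1$. By continuity, (9) gives $B_3>B$ provided that

$$
BN<4(\delta-B)^3. \tag{11}
$$

This condition is weak. For $\delta=630$ MeV and $B\le130$ MeV it holds whenever $\sqrt N<1.9$ GeV.

Now let $E_{diq}=E_{sol}-B$ and $E_{Fad}=E_{sol}-B_3$. Suppose that $U_{sol}$ and $U_{diq}$ minimize $E_{sol}$ and $E_{diq}$ over an arbitrary family of such chiral fields. If the conditions just stated hold at the single field $U_{diq}$, then

$$
\inf E_{Fad}\le E_{Fad}[U_{diq}]<E_{diq}[U_{diq}]\le E_{diq}[U_{sol}]<E_{sol}[U_{sol}]. \tag{12}
$$

The ordering seen in [2] along the scaling mode thus persists when the whole field is varied.

A second consequence concerns the size of the gain. *For this paragraph only*, assume that $g$ is nonnegative and concave on an interval $[-\omega_*,\omega_*]$ which contains the frequencies used and no pole of $A$. Nonnegativity holds if $A\ge0$ there, which means that removing the valence pair from the loop leaves no diquark or antidiquark below $\omega_*$. Concavity is automatic if the loop is cut off by positive weights, since each term $-1/(E\mp\omega)$ is concave. For the proper-time cutoff it is an assumption. For $\omega\le\omega'<\omega_*$ these properties give

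$$
g(\omega)\le g(\omega')\,\frac{\omega_*-\omega}{\omega_*-\omega'}. \tag{13}
$$

Take the Bethe–Salpeter vertex, $\omega'=\omega_{diq}$ and $d=\omega_*-\omega_{diq}$. For $B\le b\le b_0$, (9) then yields

$$
\frac bB\left(1+\frac{b-B}{d}\right)+\frac{bN}{2(\delta-b)^3}\le3\quad\Longrightarrow\quad B_3\ge b. \tag{14}
$$

This lower bound approaches $3B$ when $B/d$ and the gradient term are small. No expansion in $G$ is involved.

Next we show that the constant 3 is sharp. Write $F(3\epsilon-b)=1/G-L(b)-3P/b$, where $P$ acts in the component $\nu=0$. The operator $L$ is independent of $G$, bounded and smooth on $[0,b_0]$. For small $G$ the binding energy therefore solves $b=3(\rho,[1/G-L(b)]^{-1}\rho)$, so that

$$
B_3=3G\int\rho^2+3G^2(\rho,L_{00}(0)\rho)+O(G^3).
$$

By (8), $L_{00}(0)=1/G-A(2\epsilon)+2\sum_{\kappa\ne0}P_{0\kappa}/(\epsilon_\kappa-\epsilon)$. We expand the two equations (7) in the same way and call the binding energy of the even kernel $B_e$. At fixed $\epsilon>0$ this gives

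$$
B_e=\frac G2\int\rho^2+O(G^2),\qquad B=G\int\rho^2+O(G^2), \tag{15}
$$

$$
B_3=3B+6G^2(\rho\varphi,R\,\rho\varphi)+O(G^3). \tag{16}
$$

*Thus $B_e:B:B_3\to1:2:6$, and the 3 in (9) cannot be increased.*

At leading order $(\rho,D\rho)=B+B^2/(b-B)$, and the Faddeev condition is $b=2(\rho,D\rho)$. Keeping only the pole term gives $b=2B$ instead of $3B$. Even with the complete kernel, the pole approximation therefore loses half of the exchange energy. Underbinding in this approximation has also been noted in the vacuum [9].

The results for $B$ and $B_3$ can be checked without the ladder approximation and without the spectator reduction. Consider $\sum_cq_c^\dagger hq_c+H_{int}$ on the full Fock space of a finite set of levels, and use the same set in $R$. Let $E(k_1,k_2,k_3)$ be the lowest energy with $k_c\in\{0,1\}$ quarks of color $c$ added to the sea. At $G=0$ these states are nondegenerate in their sectors, so perturbation theory converges for small $G$. Write $E$ as a multilinear polynomial in the $k_c$, and measure binding from the dressed one-quark energy. The coefficient of $k_1k_2$ is then $-B$, and that of $k_1k_2k_3$ is $3B-B_3$.

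The interaction of two colors is $-G\sum_{ij}\int(q^\dagger_{ci}q_{cj})(q^\dagger_{c'i}q_{c'j})$, and a valence quark adds $\varphi_i\varphi_j$ to the expectation value of its factor. First order therefore gives $B=G\int\rho^2$ and no cubic term.

In second order, intermediate states with two excited colors do not depend on the third occupation number. If only color 1 is excited, it feels the potential $\mathcal V=\mathcal V_{sea}-G(k_2+k_3)\varphi\varphi^T$. Filling its valence level opens the transitions to higher levels and blocks those from the sea. This changes the energy by $-k_1(\mathcal V\varphi,R\,\mathcal V\varphi)$, whose cubic term is $-2G^2(\rho\varphi,R\rho\varphi)k_1k_2k_3$. The sum over the three colors reproduces (16). *The odd term is thus required by the underlying Hamiltonian, and (8) gives $B_3-3B$ exactly through second order, Dirac sea included.*

The same expansion yields the self-consistent meson cloud. Describe the profile by any finite number of parameters $\theta_i$, and let $E_{sol}$ have a minimum with positive definite Hessian $\mathcal H$. From $\partial_j\varphi=-R(\partial_jh)\varphi$ we get $\partial_j\int\rho^2=-4(\rho\varphi,R(\partial_jh)\varphi)$. By the implicit function theorem, $E_{Fad}$ has a unique nearby minimum for small $G$, displaced by

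$$
\delta\theta_i=-12G\sum_j(\mathcal H^{-1})_{ij}\,(\rho\varphi,R\,(\partial_jh)\varphi)+O(G^2). \tag{17}
$$

In every direction, this is six times the leading displacement of the additive model with the even kernel. The small rescaling $a\approx0.94$ found for that model [2,3] therefore does not establish that the cloud is only weakly deformed.

In the fourth step we take $U$ to be a hedgehog and apply the cranking method [5]. In the rotating frame $h$ becomes $h+\lambda t$ with $t=\tau_3/2$, while the isoscalar interaction (1) is unchanged. Equation (8) keeps its form, now with complex $\rho_{\mu\nu}=\varphi_\mu^T\varphi_\nu$. The regulator may be continued to $\lambda\neq0$ in any smooth way that respects grand spin and parity.

Assume that the static solution $Y$ is nondegenerate, has grand spin zero and positive parity, and satisfies $(Y,F_\Omega Y)\ne0$, where subscripts denote derivatives. A grand-spin rotation reverses $\lambda$, so $\Omega(\lambda)$ is even. Second-order perturbation theory for the zero eigenvalue of $F$ gives the moment of inertia $I=I_{sea}-\Omega''(0)$ as

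$$
I=I_{sea}+\frac{(Y,F_{\lambda\lambda}Y)-2(F_\lambda Y,F^{-1}F_\lambda Y)}{(Y,F_\Omega Y)}. \tag{18}
$$

Here $F^{-1}$ acts on the orthogonal complement of $Y$. Collective quantization yields states with spin equal to isospin and masses

$$
M_J=E_{Fad}+\frac{J(J+1)}{2I},\qquad M_\Delta-M_N=\frac3{2I}. \tag{19}
$$

A selection rule simplifies (18). The angular velocity is an axial vector, so $\partial_\lambda F_{00}$ would have to map an S-wave into a scalar function with $L^P=1^+$. No such function exists. If only the valence spectator is kept, the second term in the numerator vanishes, and $I$ follows from the static solution alone.

With all spectators retained, $I$ can be evaluated to first order in $G$. The derivation of (16) gives $B_3(\lambda)=3G\int|\varphi_\lambda^T\varphi_\lambda|^2+O(G^2)$, where

$$
\varphi_\lambda=\varphi-\lambda\chi+\lambda^2\left(Rt\chi-\tfrac12\|\chi\|^2\varphi\right)+O(\lambda^3),\qquad \chi=Rt\varphi .
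$$

The spinor $\chi$ is imaginary, and $\varphi^T\chi=0$ pointwise by the same selection rule. Therefore

$$
\varphi_\lambda^T\varphi_\lambda=\rho+\lambda^2\left(2\varphi^TRt\chi-\|\chi\|^2\rho-|\chi|^2\right)+O(\lambda^3).
$$

At fixed profile $I=I_{sol}+B_3''(0)$, where $I_{sol}=I_{sea}+6(t\varphi,Rt\varphi)$ is the usual soliton value. Hence

$$
I=I_{sol}-12G\left[\|\chi\|^2\!\int\rho^2+\int\rho|\chi|^2-2(\rho\varphi,Rt\chi)\right]+O(G^2). \tag{20}
$$

The first two terms in the bracket lower the inertia and raise the Δ–nucleon splitting, much as pairing does in nuclei [10]. The third describes the rearrangement of the valence orbit, and we have not determined its sign.

In conclusion, the energetic preference for the correlated soliton follows from an inequality which holds at any coupling and without restriction to the scaling mode. At weak coupling the complete kernel doubles the diquark binding, and quark exchange triples it again. The leading deformation of the meson cloud and the projected masses follow from the same kernel. At finite coupling our statements refer to the spectator equation (8) with scalar diquarks. Numerical masses at the physical coupling require an evaluation of (8) and (18), which has not been attempted here.

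**Acknowledgments:** The hybrid model and its four-step construction are due to the authors of [2–4]. The second-order term in (16) is the relativistic counterpart of the induced three-body energy found for trapped bosons in [11].
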